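\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Shell models with multiplicative fractional noise]
{A short proof of global well-posedness for shell models with
multiplicative fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bessaih, Garrido-Atienza and
Schmalfu{\ss} that a viscous shell model driven by a multiplicative
fractional Brownian motion with Hurst parameter $H\in(1/2,1)$ has a unique
global pathwise mild solution. First, a contraction solves the equation on
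an interval of length $h$ for all initial data of size up to a multiple of
$h^{-1/2}$. Then, one energy estimate shows that the norm of the solution
grows on this interval by $O(h^{\beta'})$, where $\beta'>1/2$ is the
H\"older exponent of the noise. The total growth over $T/h$ intervals is
$o(h^{-1/2})$, so steps of one fixed length reach any time $T$. Neither
approximating equations nor compactness arguments are needed.
\end{abstract}

\maketitle

\section{Introduction}

A shell model describes a turbulent velocity field by one complex amplitude
$u_n$ for each wavenumber $k_n=k_0\lambda^n$, where $k_0>0$ and
$\lambda>1$. We study the forced system
\begin{equation}\label{shell}
 du_n+\big(\nu k_n^2u_n+b_n(u,u)\big)\,dt=\big(G(u)\,d\omega\big)_n,
 \qquad n\ge1,
\end{equation}
with viscosity $\nu>0$. The two standard nonlinearities are
\[
 b_n(x,y)=i\big(ak_{n+1}\bar x_{n+1}\bar y_{n+2}
 +bk_n\bar x_{n-1}\bar y_{n+1}-ak_{n-1}\bar x_{n-1}\bar y_{n-2}
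 -bk_{n-1}\bar x_{n-2}\bar y_{n-1}\big)
\]
for the GOY model and
\[
 b_n(x,y)=-i\big(ak_{n+1}\bar x_{n+1}y_{n+2}
 +bk_n\bar x_{n-1}y_{n+1}+ak_{n-1}x_{n-1}y_{n-2}
 +bk_{n-1}x_{n-2}y_{n-1}\big)
\]
for the SABRA model. Here $a,b\in\RR$, and entries with index $\le0$ are
zero. For the deterministic theory see \cite{CLT}. The noise $\omega$ is a
H\"older path of exponent $\beta'>1/2$, such as a sample path of a
trace-class fractional Brownian motion with Hurst parameter $H>\beta'$.

\smallskip

Bessaih, Garrido-Atienza and Schmalfu{\ss} proved that \eqref{shell} has a
unique global mild solution for every square summable initial condition
\cite[Theorems 6.1 and 6.2]{BGS}. Theirs is the only earlier proof that we
know. It solves the equation for piecewise linear noise by the Galerkin
method and estimates these solutions by fractional calculus. The estimates
are closed through a quadratic inequality on intervals of decreasing length,
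and the limit is taken by compactness. Uniqueness requires a further pair of
coupled estimates.

The purpose of this paper is to prove the same theorem without these steps.
We measure H\"older continuity in time with the exponent $1/2$, which is
enough for Young integration and matches the scaling of the quadratic term.
A single contraction then gives existence and uniqueness on intervals of
length $h$, for data of size up to a multiple of $h^{-1/2}$. On each
interval we subtract the stochastic convolution, restarted from zero. The
energy identity for the remainder contains no stochastic integral, and it
shows that the norm of the solution increases by $O(h^{\beta'})$. The
iteration reaches time $T$ because
\[
 (T/h)\,h^{\beta'}=o(h^{-1/2})\qquad\text{as }h\to0 .
\]
The only nonelementary tool is Young's inequality for Stieltjes integrals.
The argument also gives a polynomial bound for the solution and its local
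Lipschitz dependence on the data.

\smallskip

The individual devices have a history. Combining the mild form with an
energy estimate on short intervals is the plan of \cite{BGS}. Gubinelli,
Lejay and Tindel \cite{GLT} solve Young evolution equations by contraction,
forming the Young integral first and convolving with the semigroup
afterwards. We do the same, and Lemma \ref{conv} is a version of their
linear estimate, proved here by the integration by parts formula on which
\cite{PV} is based. Subtracting the noise or its convolution is the
classical treatment of additive noise in fluid equations \cite{BT,Fl}.
Weighing the growth per step against the number of steps is familiar from
dispersive equations \cite{Bou}. Among related results, \cite{MN,HN} treat
drifts of at most linear growth, \cite{BW} treats locally monotone
equations with Young noise, and \cite{LY,RS} give non-explosion criteria for
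rough differential equations with unbounded drift. Spaces of the type
\eqref{X} below are common in this field. They are used in \cite{BCL} for a
fixed point approach to the vorticity equation with fractional transport
noise.

\smallskip

Sections \ref{s2}--\ref{s4} introduce the spaces, the integrals and the
notion of solution. Section \ref{s5} contains the contraction and the energy
estimate, and Section \ref{s6} the main theorem. An example is given in
Section \ref{s7}. The Appendix checks that our integral is the fractional
integral of \cite{BGS}.

\smallskip

Constants $c,c_1,c_2$ may depend on the coefficients of the equation and on
the fixed exponents. They never depend on the time interval, the initial
condition or the path $\omega$.

\section{Preliminaries}\label{s2}

\subsection{Spaces and operators}
Rescaling $k_0,a,b$, we may take $\nu=1$. For $\mu\in\RR$ let $V_\mu$ be the
Hilbert space of complex sequences with
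\[
 \|x\|_{V_\mu}^2=\sum_{n\ge1}k_n^{4\mu}|x_n|^2<\infty .
\]
The embedding $V_\mu\subset V_{\mu'}$ is continuous for $\mu\ge\mu'$. We
write $V=V_0$, $\|\cdot\|=\|\cdot\|_{V_0}$ and
$\langle x,y\rangle=\sum_nx_n\bar y_n$, so that
$|\langle x,y\rangle|\le\|x\|_{V_{-1/2}}\|y\|_{V_{1/2}}$. The space of
Hilbert--Schmidt operators on $V$ is $L_2(V)$. For a path $Z$ in $V$ or in
$L_2(V)$, $[Z]_\gamma$ is its $\gamma$-H\"older seminorm on the interval
under consideration.

Put $Ax=(-k_n^2x_n)_n$ and $S(t)x=(e^{-k_n^2t}x_n)_n$. The scalar
inequalities $\xi^\sigma e^{-\xi}\le1$ and $1-e^{-\xi}\le\xi^\sigma$ give,
for $t>0$,
\begin{align}
 \|S(t)x\|_{V_{\mu+\sigma}}&\le t^{-\sigma}\|x\|_{V_\mu},
 &&0\le\sigma\le2,\label{S1}\\
 \|S(t)x-x\|_{V_{\mu-\sigma}}&\le t^{\sigma}\|x\|_{V_\mu},
 &&0\le\sigma\le1.\label{S2}
\end{align}

Let $B(x,y)=-(b_n(x,y))_n$. We use only that $B$ is bilinear over $\RR$ and
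satisfies
\begin{align}
 \|B(x,y)\|_{V_{-1/2}}&\le c_B\|x\|\,\|y\|,&&x,y\in V,\label{B1}\\
 \Re\langle B(x,y),y\rangle&=0,&&x\in V,\ y\in V_{1/2}.\label{B2}
\end{align}
In both models \eqref{B1} follows from
$|b_n(x,y)|\le ck_n\|x\|\sum_{|j|\le2}|y_{n+j}|$. For \eqref{B2}, consider
the four series that make up $\sum_nb_n(x,y)\bar y_n$, and shift $n$ by two
in the third and by one in the fourth. In the GOY model they then cancel the
first and the second. In the SABRA model they become, apart from the common
factor $-i$, the complex conjugates of the first and the second.

Equation \eqref{shell} now reads
\begin{equation}\label{abstract}
 du=\big(Au+B(u,u)\big)\,dt+G(u)\,d\omega,\qquad u(0)=u_0\in V.
\end{equation}

\section{Integrals with respect to a H\"older continuous path}\label{s3}

We recall Young's inequality \cite{You}; for the Banach space version see
\cite[Proposition 1]{GLT}. Let $\omega$ be a $\gamma'$-H\"older path in $V$,
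and let $Z$ be a $\gamma$-H\"older path of bounded operators from $V$ into a
Banach space, with $\gamma+\gamma'>1$. Then the Riemann sums of
$\int_s^tZ\,d\omega$ converge, and
\begin{equation}\label{young}
 \Big\|\int_s^tZ\,d\omega-Z(s)\big(\omega(t)-\omega(s)\big)\Big\|
 \le c_{\gamma+\gamma'}[Z]_\gamma[\omega]_{\gamma'}(t-s)^{\gamma+\gamma'}.
\end{equation}

From now on we fix $T>0$, $\beta'\in(1/2,1]$, a path
$\omega\in C^{\beta'}([0,T];V)$ and a number $K\ge[\omega]_{\beta'}$. The
letter $I$ denotes an interval $[t_0,t_0+h]\subset[0,T]$. If
$Z\in C^{1/2}(I;L_2(V))$, then by \eqref{young} the path
$M(t)=\int_{t_0}^tZ\,d\omega$ satisfies
\begin{equation}\label{M}
 [M]_{\beta'}\le cK\Big(\sup_I\|Z\|_{L_2(V)}+h^{1/2}[Z]_{1/2}\Big).
\end{equation}
Stieltjes integrals that contain the semigroup are taken coordinate by
coordinate, so that $S(t-r)$ is just the smooth factor $e^{-k_n^2(t-r)}$.
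With this convention
\begin{equation}\label{assoc}
 \int_s^tS(t-r)Z(r)\,d\omega(r)=\int_s^tS(t-r)\,dM(r),
\end{equation}
because by \eqref{young} the Riemann sums of the two sides over a partition
$(r_j)$ differ by $O\big(\sum_j(r_{j+1}-r_j)^{1/2+\beta'}\big)$.

\begin{lemma}\label{conv}
If $M\in C^{\beta'}(I;V)$, $0\le\sigma\le1/2$ and $s<t$ lie in $I$, then
\[
 \Big\|\int_s^tS(t-r)\,dM(r)\Big\|_{V_\sigma}
 \le c\,[M]_{\beta'}(t-s)^{\beta'-\sigma}.
\]
\end{lemma}

\begin{proof}
Integration by parts in each coordinate shows that the integral equals
\[
 S(t-s)\big(M(t)-M(s)\big)-\int_s^tAS(t-r)\big(M(t)-M(r)\big)\,dr .
\]
By \eqref{S1}, its norm in $V_\sigma$ is at most
$[M]_{\beta'}\big((t-s)^{\beta'-\sigma}
+\int_s^t(t-r)^{\beta'-\sigma-1}dr\big)$, and
$\beta'-\sigma\ge\beta'-1/2>0$.
\end{proof}

\section{Definition of a solution}\label{s4}

Fix $\beta$ and $\delta$ with
\[
 1/2\le\beta\le\delta\le1,\qquad \beta\le\beta'.
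\]
This includes the range $1/2<\beta<\beta'$, $\beta<\delta<1$ of \cite{BGS}.
The hypothesis on $G$ and the notion of solution are taken from that paper.

\smallskip

{\bf Assumption (G).} The map $G:V_{-\delta}\to L_2(V)$ is of class $C^2$,
and $G$, $DG$ and $D^2G$ are bounded.

\smallskip

Thus $G$ is Lipschitz. Writing
$G(x)-G(y)=\int_0^1DG(y+\tau(x-y))(x-y)\,d\tau$ and subtracting the same
formula for $x',y'$, we also get
\begin{multline}\label{G2}
 \|G(x)-G(y)-G(x')+G(y')\|_{L_2(V)}\le c\|x-y-x'+y'\|_{V_{-\delta}}\\
 +c\|x-y\|_{V_{-\delta}}
 \big(\|x-x'\|_{V_{-\delta}}+\|y-y'\|_{V_{-\delta}}\big).
\end{multline}

\begin{definition}\label{def}
A \emph{mild solution} of \eqref{abstract} is a function
\[
 u\in C([0,T];V)\cap L^2(0,T;V_{1/2})\cap C^\beta([0,T];V_{-\delta})
\]
such that, for all $t\in[0,T]$,
\begin{equation}\label{mild}
 u(t)=S(t)u_0+\int_0^tS(t-r)B(u(r),u(r))\,dr
 +\int_0^tS(t-r)G(u(r))\,d\omega(r).
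\end{equation}
\end{definition}

The first integral converges in $V$ by \eqref{S1} and \eqref{B1}. The second
belongs to $V$ by Section \ref{s3}, since $G(u)\in C^{1/2}([0,T];L_2(V))$.

\section{Solutions on short time intervals}\label{s5}

Let $X(I)=C(I;V)\cap C^{1/2}(I;V_{-1/2})$. This is a Banach space with the
norm
\begin{equation}\label{X}
 \|u\|_I=\sup_{t\in I}\|u(t)\|
 +\sup_{s<t\text{ in }I}\frac{\|u(t)-u(s)\|_{V_{-1/2}}}{(t-s)^{1/2}} .
\end{equation}
We begin with the linear equation.

\begin{lemma}\label{lin}
Let $x\in V$, $f\in C(I;V_{-1/2})$, $M\in C^{\beta'}(I;V)$ and
$F=\sup_I\|f\|_{V_{-1/2}}$. Then
\begin{equation}\label{y}
 y(t)=S(t-t_0)x+\int_{t_0}^tS(t-r)f(r)\,dr+\int_{t_0}^tS(t-r)\,dM(r)
\end{equation}
belongs to $X(I)\cap C^\beta(I;V_{-\delta})$. If $h\le1$, then
\begin{equation}\label{linest}
 \|y\|_I\le2\|x\|+ch^{1/2}F+ch^{\beta'-1/2}[M]_{\beta'} .
\end{equation}
\end{lemma}

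\begin{proof}
For $\sigma\in\{0,1/4\}$, \eqref{S1} and Lemma \ref{conv} give
\begin{equation}\label{l1}
 \|y(t)-S(t-t_0)x\|_{V_\sigma}
 \le ch^{1/2-\sigma}F+ch^{\beta'-\sigma}[M]_{\beta'} .
\end{equation}
Splitting the integrals at $s<t$ shows that \eqref{y} also holds with
$(s,y(s))$ in place of $(t_0,x)$. Hence \eqref{S2} and Lemma \ref{conv}
give, for $\sigma\in\{1/2,\delta\}$,
\begin{equation}\label{l2}
 \|y(t)-y(s)\|_{V_{-\sigma}}
 \le(t-s)^\sigma\|y(s)\|+c(t-s)F+c(t-s)^{\beta'}[M]_{\beta'} .
\end{equation}
Inequality \eqref{l1} with $\sigma=0$ and inequality \eqref{l2} yield both
H\"older properties and \eqref{linest}. Finally, $y-S(\cdot-t_0)x$ is
bounded in $V_{1/4}$ and continuous in $V_{-1/2}$. By interpolation it is
continuous in $V$, and so is $y$.
\end{proof}

Given $x\in V$ and $u\in X(I)$, let $\Phi(u)$ be the function \eqref{y} with
\[
 f=B(u,u),\qquad M(t)=M_u(t):=\int_{t_0}^tG(u)\,d\omega .
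\]
This makes sense because $V_{-1/2}\subset V_{-\delta}$, so that
$G(u)\in C^{1/2}(I;L_2(V))$. By \eqref{assoc}, the equation $u=\Phi(u)$ is
\eqref{mild} started from $x$ at time $t_0$.

\begin{prop}\label{local}
There is a constant $\varepsilon\in(0,1]$, independent of $I$, $x$ and
$\omega$, with the following property. If $R\ge\max\{1,4\|x\|\}$ and
\begin{equation}\label{small}
 Rh^{1/2}+Kh^{\beta'-1/2}\le\varepsilon,
\end{equation}
then $\Phi$ has exactly one fixed point in the ball
$\{u\in X(I):\|u\|_I\le R\}$.
\end{prop}

\begin{proof}
Note that $Rh^{1/2}\le1$ and $h\le1$. Let $u,w$ lie in the ball. By
Assumption (G) and \eqref{G2},
\begin{align*}
 h^{1/2}[G(u)]_{1/2}&\le ch^{1/2}R\le c,\\
 h^{1/2}[G(u)-G(w)]_{1/2}&\le ch^{1/2}(1+2R)\|u-w\|_I\le c\|u-w\|_I .
\end{align*}
Since $G$ is bounded and Lipschitz, \eqref{M} gives
\begin{equation}\label{Mu}
 [M_u]_{\beta'}\le cK,\qquad[M_u-M_w]_{\beta'}\le cK\|u-w\|_I .
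\end{equation}
By \eqref{B1}, at every time in $I$,
\[
 \|B(u,u)\|_{V_{-1/2}}\le c_BR^2,\qquad
 \|B(u,u)-B(w,w)\|_{V_{-1/2}}\le2c_BR\|u-w\|_I .
\]
We insert these bounds into \eqref{linest} and use $R\ge1$. For some
$c_1\ge1$,
\begin{align*}
 \|\Phi(u)\|_I&\le R/2+c_1\big(Rh^{1/2}+Kh^{\beta'-1/2}\big)R,\\
 \|\Phi(u)-\Phi(w)\|_I&\le c_1\big(Rh^{1/2}+Kh^{\beta'-1/2}\big)\|u-w\|_I .
\end{align*}
With $\varepsilon=1/(2c_1)$, the map $\Phi$ sends the ball into itself and
has Lipschitz constant at most $1/2$ there.
\end{proof}

The next lemma is the only place where \eqref{B2} is used. Its point is that
the increase of the norm does not depend on $R$.

\begin{lemma}\label{growth}
The fixed point $u$ of Proposition \ref{local} belongs to $L^2(I;V_{1/2})$,
and
\[
 \sup_{t\in I}\|u(t)\|\le\|x\|+c_2Kh^{\beta'} .
\]
\end{lemma}

\begin{proof}
Write $u=v+z$ with $z(t)=\int_{t_0}^tS(t-r)\,dM_u(r)$. By Lemma \ref{conv}
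and \eqref{Mu}, $z$ is bounded in $V_{1/2}$ and
\[
 m:=\sup_I\|z\|\le cKh^{\beta'} .
\]
With $f=B(u,u)$, the coordinates of $v$ solve $v_n'=-k_n^2v_n+f_n$,
$v_n(t_0)=x_n$. Therefore
\[
 |v_n(t)|^2+2\int_{t_0}^tk_n^2|v_n|^2\,dr
 =|x_n|^2+2\int_{t_0}^t\Re(f_n\bar v_n)\,dr .
\]
Using $2|f_nv_n|\le k_n^2|v_n|^2+k_n^{-2}|f_n|^2$ and summing over $n$, we
see that $v\in L^2(I;V_{1/2})$. Hence $u\in L^2(I;V_{1/2})$, and the
identities themselves may be summed:
\[
 \|v(t)\|^2+2\int_{t_0}^t\|v\|_{V_{1/2}}^2\,dr
 =\|x\|^2+2\int_{t_0}^t\Re\langle B(u,u),v\rangle\,dr .
\]
By \eqref{B2} and \eqref{B1}, at almost every time,
\[
 2\Re\langle B(u,u),v\rangle=2\Re\langle B(u,z),v\rangle
 \le2c_BRm\|v\|_{V_{1/2}}\le\|v\|_{V_{1/2}}^2+c_B^2R^2m^2 .
\]
As $R^2h\le1$, this gives $\|v(t)\|^2\le\|x\|^2+c_B^2m^2$. Thus
$\|u(t)\|\le\|x\|+(c_B+1)m$.
\end{proof}

\section{Construction of global solutions}\label{s6}

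In this section $[0,T]$ is divided into $N$ equal intervals
$I_j=[jh,(j+1)h]$, $0\le j<N$, where $h=T/N$. We treat uniqueness first.

\begin{theorem}\label{unique}
Under Assumption {\rm(G)}, equation \eqref{abstract} has at most one mild
solution.
\end{theorem}

\begin{proof}
A mild solution $u$ is of the form \eqref{y} on $[0,T]$, with $f=B(u,u)$ and
$M=\int_0^\cdot G(u)\,d\omega$. So $u\in X([0,T])$ by Lemma \ref{lin}. Given
two mild solutions $u,w$, put $R=1+4\|u\|_{[0,T]}+4\|w\|_{[0,T]}$ and choose
$N$ so large that \eqref{small} holds. If $u(jh)=w(jh)$, the restrictions of
$u$ and $w$ to $I_j$ are fixed points of the same map $\Phi$ in the ball of
radius $R$. They agree by Proposition \ref{local}. Induction on $j$ gives
$u=w$.
\end{proof}

We come to the main theorem.

\begin{theorem}\label{main}
Under Assumption {\rm(G)}, for every $T>0$, $u_0\in V$ and
$\omega\in C^{\beta'}([0,T];V)$, equation \eqref{abstract} has a unique mild
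solution $u$. Moreover,
\begin{equation}\label{bound}
 \sup_{t\in[0,T]}\|u(t)\|
 \le C_T\big(1+\|u_0\|+[\omega]_{\beta'}^{1/(2\beta'-1)}\big),
\end{equation}
where $C_T$ does not depend on $u_0$ or $\omega$.
\end{theorem}

\begin{proof}
(i) Put $R=1+4\big(\|u_0\|+Nc_2Kh^{\beta'}\big)$. Since $Nh=T$,
\begin{equation}\label{choice}
 Rh^{1/2}+Kh^{\beta'-1/2}
 =(1+4\|u_0\|)h^{1/2}+(1+4c_2T)Kh^{\beta'-1/2}.
\end{equation}
Because $\beta'>1/2$, we can fix $N$ so large that \eqref{small} holds.

\smallskip

(ii) Start from $u(0)=u_0$. Suppose that $j<N$ and that $u$ has been
constructed on $[0,jh]$ with
\[
 \|u(jh)\|\le\|u_0\|+jc_2Kh^{\beta'} .
\]
Then $4\|u(jh)\|\le R$, so Proposition \ref{local} extends $u$ to $I_j$. By
Lemma \ref{growth} the displayed inequality holds for $j+1$. After $N$ steps
$u$ is defined on $[0,T]$. By Lemmas \ref{lin} and \ref{growth} it has the
regularity of Definition \ref{def} on each $I_j$, hence on $[0,T]$. The
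equations on the intervals $I_j$ combine to \eqref{mild} by the semigroup
property and the additivity of the integrals. Uniqueness is Theorem
\ref{unique}.

\smallskip

(iii) For \eqref{bound}, take $K=[\omega]_{\beta'}$,
$\rho=1+\|u_0\|+K^{1/(2\beta'-1)}$ and $N=\lceil TL^2\rho^2\rceil$. Then
\eqref{choice} is at most $4L^{-1}+(1+4c_2T)L^{1-2\beta'}$, which is at most
$\varepsilon$ for some $L=L(T)$. Consequently
$\|u(t)\|^2\le R^2\le1/h\le L^2\rho^2+1/T$.
\end{proof}

A trace-class fractional Brownian motion in $V$ with Hurst parameter
$H>1/2$ has almost all its paths in $C^{\beta'}([0,T];V)$ for every
$\beta'<H$, by Kolmogorov's criterion. Theorem \ref{main} applies to each
such path, simultaneously for all $u_0$.

\begin{remark}
The solution is locally Lipschitz in $(u_0,\omega)$. Indeed, one pair $R,h$
serves for all data in a bounded set. Let $u,\tilde u$ be the solutions for
two such data, and let $\Phi$ be the map on $I_j$ defined by $u(jh)$ and
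$\omega$. Write
$u-\tilde u=(\Phi(u)-\Phi(\tilde u))+(\Phi(\tilde u)-\tilde u)$. The first
term has norm at most $\frac12\|u-\tilde u\|_{I_j}$. The second is of the
form \eqref{y} with $f=0$ and $M=\int G(\tilde u)\,d(\omega-\tilde\omega)$.
Hence
\[
 \|u-\tilde u\|_{I_j}\le4\|u(jh)-\tilde u(jh)\|
 +c[\omega-\tilde\omega]_{\beta'},
\]
and we iterate over $j$. In particular, the approximating solutions of
\cite{BGS} converge to $u$ in $C([0,T];V)$.
\end{remark}

\section{An example}\label{s7}

Let $(g_n)_n$ be square summable, let $\varphi\in C_b^2(\RR)$, and put
\[
 \big(G(x)y\big)_n=g_n\,\varphi\big(k_n^{-2\delta}\,\Re x_n\big)\,y_n .
\]
The functionals $x\mapsto k_n^{-2\delta}\Re x_n$ have norm one on
$V_{-\delta}$. So the truncations of $G$ to $n\le l$ converge in
$C_b^2(V_{-\delta};L_2(V))$ as $l\to\infty$, and Assumption (G) holds. For
$g_n=1/n$ and $\varphi(0)\ne0$, the adjoint $G(0)^*$ has no bounded
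extension from $V_{-\delta}$ to $V$. Such an extension is used in the energy
estimate of \cite[Lemma 5.3]{BGS}, but Lemma \ref{growth} does not need it.

\section{Appendix}

In \cite{BGS} the last term of \eqref{mild} is defined by fractional
derivatives, for $1/2<\beta<\beta'$. We check that it is the integral of
Section \ref{s3}. Let $Z\in C^\beta([0,t];L_2(V))$, $Y(r)=S(t-r)Z(r)$ and
$1-\beta'<\alpha<\beta$. The fractional integral is
\[
 (-1)^\alpha\int_0^tD_{0+}^\alpha Y[r]\,
 D_{t-}^{1-\alpha}\omega_{t-}[r]\,dr .
\]
It converges absolutely in $V$. The second factor is bounded, and the first
is $O(r^{-\alpha}+(t-r)^{-\beta})$ in $L_2(V)$, because \eqref{S1} and
\eqref{S2} give $\|S(t-r)-S(t-q)\|_{L(V)}\le(r-q)^\beta(t-r)^{-\beta}$ for
$q<r<t$.

In the canonical basis $(e_i)$, its $n$-th coordinate is the sum over $i$ of
the scalar fractional integrals of
$e^{-k_n^2(t-r)}\langle Z(r)e_i,e_n\rangle$ against
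$\langle\omega,e_i\rangle$. For scalar H\"older functions whose exponents
add up to more than one, the fractional and the Riemann--Stieltjes integrals
agree \cite[Theorem 4.2.1]{Zah}. So the sum over $i\le l$ is the $n$-th
coordinate of our integral with $\omega$ replaced by its projection
$P_l\omega$ onto the first $l$ coordinates. Now $P_l\omega\to\omega$
uniformly and $[P_l\omega]_{\beta'}\le K$. Hence
$[P_l\omega-\omega]_{\gamma'}\to0$ for $1/2<\gamma'<\beta'$, and
\eqref{young} lets us pass to the limit.

\end{document}
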